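\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Th*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\K{\mathbb K}
\newcommand\U{\mathrm U}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\sU{\mathsf U}
\newcommand\sV{\mathsf V}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Fred{Fred}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[Polytopes and Homotopy]{Convex Polytopes and the Homotopy Classification of Wiener--Hopf Operators}
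\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be the cone over a convex polytope with $m$ facets. We determine the homotopy types of the spaces of invertible and of Fredholm Wiener--Hopf operators on $\Omega$ with $N\times N$ symbols, for every $N\ge1$. The invertible operators form a product of $m-1$ copies of the $(n+2)$-fold loop space of $\U(\infty)/\U(N)$. For $n\ge3$, the Fredholm operators have one more factor $\Z\times B\U$, given by the index. Thus, the index is in general not the only homotopy invariant. The proof rests on a flexibility theorem: up to homotopy, any perturbation localised at the faces of codimension at least two can be replaced by a change of the symbol, even if the symbol is scalar.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

\noindent
A \emph{Wiener--Hopf operator} on the half-line is an operator on $L^2(\R_+)^N$ of the form
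\[
(W(f)g)(x)=g(x)+\int_0^\infty k(x-y)g(y)\,dy\ ,
\]
where $k$ is an integrable $N\times N$ matrix function. The function $f=1+\hat k$ is its \emph{symbol}. The basic facts are due to Gohberg and Krein \cite{gk}.

\begin{Th*}
The operator $W(f)$ is Fredholm if and only if $\det f$ has no zeros, and then its index is, up to sign, the winding number of $\det f$. It is invertible if and only if $f$ has a canonical Wiener--Hopf factorisation.
\end{Th*}

\noindent
From this, one reads off the homotopy classification in one variable.

\begin{Cor*}
The Fredholm Wiener--Hopf operators form a space of the homotopy type of $\Map_*(S^1,\U(N))$, whose components are distinguished by the index. The invertible ones form a contractible space.
\end{Cor*}

\noindent
The purpose of this paper is to obtain the corresponding classification in several variables. Let $\Omega\subset\R^n$ be a pointed and solid polyhedral cone, that is, the cone over a convex polytope. For a symbol $f\in1+C_0(\R^n,M_N(\C))$, let $W(f)$ be the compression to $L^2(\Omega)^N$ of the Fourier multiplier $f$. Put
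\[
\Inv_N(\Omega)=\{f\mid W(f)\text{ is invertible}\}\ ,\quad
\Fred_N(\Omega)=\{f\mid W(f)\text{ is Fredholm}\}\ ,
\]
with the uniform topology. (Since these sets are open, restricting to integrable kernels does not change their weak homotopy types.)

Much is known about the C$^*$-algebra $A_\Omega$ generated by the operators $W(f)-1$, $N=1$. Muhly and Renault \cite{mr} found a composition series, Alldridge and Johansen \cite{aj1,aj2} computed its index maps, and Alldridge \cite{alldridge} identified these with the cellular differentials of the polytope and deduced that $A_\Omega$ is $KK$-contractible. Consequently, the index classifies Fredholm matrices over the unitisation of $A_\Omega$ up to stable homotopy.

This does not classify Wiener--Hopf operators. The homotopies in question increase $N$, and they pass through sums of products of Wiener--Hopf operators and through compact perturbations. But two distinct Wiener--Hopf operators never differ by a compact operator. The answer for the operators themselves is indeed different. We write $\simeq$ for weak homotopy equivalence.

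\begin{theorem}\label{th:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a polyhedral cone with $m$ facets, and let $N\ge1$. Then
\[
\Inv_N(\Omega)\simeq\Map_*\bigl(S^{n+2},\U(\infty)/\U(N)\bigr)^{m-1}\ .
\]
If $n=2$, then $\Fred_N(\Omega)\simeq\Map_*(S^3,\U(N))$. If $n\ge3$, then
\[
\Fred_N(\Omega)\simeq(\Z\times B\U)\times\Inv_N(\Omega)\ ,
\]
the first component being the index of families.
\end{theorem}

So for $n\ge3$, a Fredholm Wiener--Hopf operator is classified up to homotopy by its index and by $m-1$ elements of $\pi_{n+2}(\U(\infty)/\U(N))$, and all values occur. The index suffices if $2N\ge n+2$. Scalar operators have every index, and for odd $n$, they have $m-1$ further integer invariants. For $N=2$ and even $n$, the further invariants lie in $\pi_{n+1}(S^3)$.

The main step is the following theorem. Let $J\subset A_\Omega$ be the ideal of the elements whose local operators on the $m$ half-spaces defining $\Omega$ vanish. It contains the compact operators $\K$, and it equals $\K$ for $n=2$.

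\begin{theorem}\label{th:flex}
For $n\ge2$ and $N\ge1$, the map $f\mapsto(f,0)$ is a weak homotopy equivalence from $\Inv_N(\Omega)$ to the space of pairs $(f,\kappa)$ such that $\kappa\in M_N(J)$ and $W(f)+\kappa$ is invertible. The same holds for Fredholm operators in place of invertible ones.
\end{theorem}

The mechanism is resonance. We construct scalar symbols whose operators have large kernels and cokernels in general position. Such a symbol is moved to very high frequencies and detuned very slightly. Seen from bounded frequencies, it then acts as a prescribed compact operator. At the facets, this flexibility fails, and that is where the topology of $\U(N)$ enters.

The closest earlier work concerns the quarter-plane. The Fredholm criterion is due to Simonenko \cite{simonenko} and Douglas--Howe \cite{dh}. Coburn, Douglas and Singer \cite{cds} computed the index by homotopy lifting, and Deundyak \cite{deundyak} studied the homotopy classification of bisingular systems. Hayashi \cite{hayashi} extended the symbol of a Fredholm quarter-plane operator to a three-sphere by factorisation, and expressed the index of families by the $K$-class of this extension. The space $\Map_*(S^3,\U(N))$ above is the natural home of his extended symbol. For general polyhedral cones, Buyukliev \cite{buyukliev} constructed a Fredholm operator of index one in the Wiener--Hopf algebra. Our use of symbols depending only on $z/w$ in Lemma \ref{lem:bidisc} is suggested by the example of Douglas and Howe of a non-invertible scalar Fredholm operator. Condition (R3) below is an analogue of Petri's condition for algebraic curves, and Section \ref{sec:facets} follows the pattern of the Oka--Grauert principle.

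\section{LOCAL OPERATORS AND THE WIENER--HOPF ALGEBRA}

\noindent
This section fixes the notation, states the known results on $A=A_\Omega$ that we use, and collects four elementary lemmas.

\subsection{The Composition Series}

Let $F_1,\dotsc,F_m$ be the facets of $\Omega$, with inner normals $a_1,\dotsc,a_m$. Let $P_j$ be the multiplication by the indicator function of $\{x\mid(x|a_j)\ge0\}$. We identify elements of $L^2(\R^n)^N$ with their Fourier transforms. Symbols, cut-off functions and the indicator functions $1_B$ below are functions of the frequency variable $\zeta$, and act by multiplication.

For a face $F$ of $\Omega$, including $0$ and $\Omega$, put
\[
P_F=\prod_{F\subset F_j}P_j\ ,\qquad W_F(f)=P_FfP_F\quad\text{on the range of }P_F\ .
\]
Thus, $W_0(f)=W(f)$. Let $\langle F\rangle$ be the span of $F$, and let $C_F$ be the projection of $\Omega$ to $F^\perp$, again a pointed and solid polyhedral cone. Write $\zeta=(\xi,\eta)\in\langle F\rangle\oplus F^\perp$. Then $W_F(f)$ is the direct integral over $\xi$ of the Wiener--Hopf operators on $C_F$ with the symbols $f(\xi,\cdot)$. These depend continuously on $\xi$ and tend to $1$ at infinity. Hence, $W_F(f)$ is invertible if and only if all of them are.

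\begin{Th*}[\cite{mr,aj1}]
The map $W(f)\mapsto W_F(f)$ defines a $*$-representation $\sigma_F$ of $A$. Let $I_j\subset A$ be the common kernel of the $\sigma_F$ with $\dim F\ge j$. Then $I_0=0$, $I_1=\K$, and the $\sigma_F$ induce isomorphisms
\[
I_{j+1}/I_j\cong\bigoplus_{\dim F=j}C_0\bigl(\langle F\rangle,\K(L^2(C_F))\bigr)\ ,\quad 0\le j\le n\ .
\]
\end{Th*}

In particular, $J=I_{n-1}$. Moreover, $W(f)$ is Fredholm if and only if $W_F(f)$ is invertible for all $F\neq0$. In this case, $\|W_F(f)^{-1}\|$ is bounded by the norm of the inverse of $W(f)$ in the Calkin algebra.

\begin{Th*}[Alldridge \cite{alldridge}]
We have $K_*(A)=0$. The index map $K_1(I_2/I_1)\to K_0(\K)$ is an isomorphism on the summand $\Z$ belonging to any one extreme ray.
\end{Th*}

Call a non-empty set $\cF$ of faces \emph{admissible} if it contains, with any face, all faces of larger dimension. Put
\[
X_\cF=\{f\mid W_F(f)\text{ is invertible for all }F\in\cF\}\ ,\qquad A_\cF=A\Big/\bigcap_{F\in\cF}\ker\sigma_F\ .
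\]
If $\cF_j$ is the set of faces of dimension at least $j$, then $A_{\cF_j}=A/I_j$, $X_{\cF_0}=\Inv_N(\Omega)$ and $X_{\cF_1}=\Fred_N(\Omega)$.

For a C$^*$-algebra $\mathcal A$, let $\GL_N(\mathcal A)$ be the group of invertible elements of $1+M_N(\mathcal A)$. A surjection of C$^*$-algebras induces a Serre fibration of these groups, possibly with some empty fibres. Also, $\pi_q\GL_\infty(\mathcal A)=K_{q+1}(\mathcal A)$.

To show that an inclusion $X\subset\mathcal Z$ is a weak equivalence, we shall deform any map $(D,\partial D)\to(\mathcal Z,X)$, $D$ a closed disc, through maps of pairs into $X$. All invertibility conditions are open, so small perturbations of such maps are harmless.

\subsection{Four Lemmas}

On any Euclidean space, define
\[
\chi_\nu(\zeta)=\min\bigl(1,\max(0,\nu^{-1}\log(|\zeta|/\nu))\bigr)\ .
\]
This function is $0$ for $|\zeta|\le\nu$ and $1$ for $|\zeta|\ge\nu e^\nu$. Let $\Pi$ be the Riesz projection on the real line. The projection $P_j$ acts as $\Pi$ on each line parallel to $a_j$. So the norm of its commutator with a continuous function is the supremum of the norms of the corresponding commutators on these lines.

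\begin{lemma}\label{lem:slow}
Uniformly over all affine lines $\ell$, we have $\|[\Pi,\chi_\nu|_\ell]\|=O(1/\nu)$. For every bounded set $B$ and every face $F$, $\|1_{\{|\zeta|\ge R\}}P_F1_B\|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The functions $\log(t^2+b^2)$ of $t$ are bounded in BMO, uniformly in $b$. Hence, the BMO norm of $\chi_\nu|_\ell$ is $O(1/\nu)$, and this norm controls the commutator \cite{crw}. If $\chi_\nu=0$ on $B$ and $R\ge\nu e^\nu$, the norm in the second assertion is at most $\|[\chi_\nu,P_F]\|=O(1/\nu)$.
\end{proof}

The next lemma is a form of the Birman--Schwinger principle.

\begin{lemma}\label{lem:bs}
Let $W_F(\gamma)$ be invertible and $R_F=W_F(\gamma)^{-1}P_F$. Let $\phi$ be a bounded matrix function vanishing outside $B$, and $K=P_FK$ a bounded operator. Then $W_F(\gamma+\phi)+W_F(\gamma)K\phi P_F$ is invertible if and only if $1+\phi1_B(R_F+K)1_B$ is invertible on $L^2(B)^N$.
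\end{lemma}

\begin{proof}
The first operator equals $W_F(\gamma)(1+ab)$ with $a=(R_F+K)1_B$ and $b=\phi P_F$. The second is $1+ba$.
\end{proof}

We shall use Schur complements in the following standard way, cf.~\cite{sz}. Let $T$ be Fredholm of index zero, and let $\sU,\sV$ be isometries from $\C^k$ onto $\ker T$ and $\ker T^*$. Let $H(\mu)$ be bounded operators, linear in $\mu\in M_k(\C)$, such that $\sV^*H(\mu)\sU=\mu$. For small $\mu$, define
\[
Z(\mu)=T+H(\mu)+\sV\sU^*\ ,\qquad E(\mu)=1-\sU^*Z(\mu)^{-1}\sV\ .
\]
We have $Z(0)^{-1}\sV=\sU$ and $\sU^*Z(0)^{-1}=\sV^*$, so $E(\mu)=\mu+O(\|\mu\|^2)$. If $E(\mu)$ is invertible, then
\begin{equation}\label{eq:schur}
(T+H(\mu))^{-1}=Z(\mu)^{-1}+Z(\mu)^{-1}\sV E(\mu)^{-1}\sU^*Z(\mu)^{-1}\ .
\end{equation}

\begin{lemma}\label{lem:stable}
In this situation, let $T_\nu\to T$ and $H_\nu(\mu)\to H(\mu)$ $*$-strongly, with $H_\nu$ linear in $\mu$. Assume that $T_\nu+\sV\sU^*$ has a uniformly bounded inverse for large $\nu$. (This is automatic if $T_\nu\to T$ in norm.) Then there are $\mu_\nu\to0$ such that the kernels of $T_\nu+H_\nu(\mu_\nu)$ and of its adjoint are $k$-dimensional and converge to $\ker T$ and $\ker T^*$.
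\end{lemma}

\begin{proof}
Define $Z_\nu$ and $E_\nu$ as above, with the same $\sU$ and $\sV$. On a fixed neighbourhood of $\mu=0$, the $Z_\nu(\mu)^{-1}$ are uniformly bounded and converge $*$-strongly to $Z(\mu)^{-1}$. So the holomorphic maps $E_\nu$ converge to $E$ locally uniformly, and have zeros $\mu_\nu\to0$. The kernels in question are the ranges of $Z_\nu(\mu_\nu)^{-1}\sV$ and $(Z_\nu(\mu_\nu)^*)^{-1}\sU$.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $\mathcal E$ be a finite-dimensional complex affine space of bounded operators containing $1$, and $\mathcal E_0$ the component of $1$ in the set of its Fredholm elements. Then the invertible elements of $\mathcal E_0$ form a path-connected set.
\end{lemma}

\begin{proof}
The non-invertible elements are locally the zeros of a holomorphic determinant. They form a proper analytic subset of the connected open set $\mathcal E_0$.
\end{proof}

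Paths in an open subset of a normed space can be made polygonal. So a symbol with invertible operator which is joined to $1$ through Fredholm operators is also joined to $1$ through invertible ones.

\section{THE FACETS}\label{sec:facets}

\noindent
Let $\cG_N=\GL_N(C_0(\R^n))\simeq\Map_*(S^n,\U(N))$, and let $Y_j\subset\cG_N$ be the set of $f$ for which $W_{F_j}(f)$ is invertible. Then $X_{\cF_{n-1}}=Y_1\cap\dotsb\cap Y_m$. We show that this intersection is a homotopy fibre product of contractible spaces.

\begin{lemma}\label{lem:contr}
Each $Y_j$ is weakly contractible.
\end{lemma}

\begin{proof}
Write $\zeta=(\xi,\eta)\in\langle F_j\rangle\oplus\R a_j$. After a small perturbation, a compact family in $Y_j$ consists of symbols for which $f(\xi,\cdot)-1$ lies in the Wiener algebra, depends continuously on $\xi$ and the parameters, and vanishes for large $\xi$. The canonical factorisation $f(\xi,\cdot)=f_-f_+$, normalised by $f_\pm(\infty)=1$, is unique and depends continuously on $f(\xi,\cdot)$ \cite{gk}. Multiplying the convolution kernels of both factors by $e^{-s|x|}$, $0\le s\le\infty$, contracts the family within $Y_j$. (This is the extension used in \cite{hayashi}.)
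\end{proof}

\begin{proposition}\label{prop:facets}
The inclusion of $Y_1\cap\dotsb\cap Y_m$ into the homotopy fibre product of $Y_1,\dotsc,Y_m$ over $\cG_N$ is a weak equivalence.
\end{proposition}

\begin{proof}
By induction, it suffices to treat the inclusion of $Y\cap Y_j$ into the homotopy fibre product of $Y=Y_1\cap\dotsb\cap Y_{j-1}$ and $Y_j$. The latter is the space of pairs $(f,g)$, where $f\in Y$ and $g$ is a path in $\cG_N$ such that $g(0)=1$ and $fg(1)\in Y_j$. Write $\zeta=(\xi,\eta)$ as in Lemma \ref{lem:contr}. We make three observations on functions $e=\exp(q\epsilon)$, where $q\in C_0(\R^n)$ and $\epsilon$ is a matrix unit.

(i) The Wiener--Hopf operator of $e(\xi,\cdot)$ on the half-line is invertible. Indeed, it is triangular, and scalar operators with non-vanishing symbol of winding number zero are invertible.

(ii) Let $\mathcal Q$ consist of the Fourier transforms of integrable functions supported in $\Omega'=\{x\mid(x|a_i)\ge0\text{ for all }i\ne j\}$. If $q\in\mathcal Q$, then $e^{\pm1}$ preserve the range of $P_i$ for $i\ne j$. Hence, $Ye\subset Y$.

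(iii) For every closed ball $B'\subset\langle F_j\rangle$, the restrictions of $\mathcal Q$ are dense in $C_0(B'\times\R a_j)$. Indeed, the Fourier transform of an annihilating measure vanishes on $\Omega'$, and is real analytic on each hyperplane parallel to $F_j$. Each such hyperplane meets the interior of $\Omega'$, so the measure is zero.

Now let $(f_t,g_t)$, $t\in D$, be a family with $g_t\equiv1$ for $t\in\partial D$. The map $(q_{ab})\mapsto\prod_{a,b}\exp(q_{ab}\epsilon_{ab})$, where the $\epsilon_{ab}$ are the matrix units, gives coordinates on $\GL_N(\C)$ near $1$. Subdividing the paths $g_t$, we may therefore deform them, with fixed end points, into the form
\[
g_t(s)=\prod_{l=1}^r\exp(sq_{l,t}\epsilon_l)\ ,\qquad q_{l,t}=0\text{ for }t\in\partial D\ .
\]
We show how to reduce $r$ by one. After a small perturbation, $f_t-1$ and all $q_{l,t}$ are supported in $B'\times\R a_j$ for some ball $B'$. By (iii) and a partition of unity on $D$, there is a continuous family $\tilde q_t\in\mathcal Q$, zero on $\partial D$, which is as close to $q_{1,t}$ on $B'\times\R a_j$ as we wish. For $0\le\lambda\le1$, put
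\[
f_t^\lambda=f_t\exp(\lambda\tilde q_t\epsilon_1)\ ,\qquad
g_t^\lambda(s)=\exp(s(1-\lambda)q_{1,t}\epsilon_1)\prod_{l=2}^r\exp(sq_{l,t}\epsilon_l)\ .
\]
By (ii), $f_t^\lambda\in Y$. For $\xi\in B'$, the function $f_t^\lambda g_t^\lambda(1)$ is uniformly close to $f_tg_t(1)$. For $\xi\notin B'$, it equals $\exp(\lambda\tilde q_t\epsilon_1)$. By (i), it belongs to $Y_j$. This is a homotopy of the required kind, and $g_t^1$ has $r-1$ factors.
\end{proof}

\section{RESONATORS}

\noindent
In this section, symbols are scalar, and $C\subset\R^c$, $c\ge2$, is a pointed and solid polyhedral cone with dual cone $C^*$. The Fourier transforms of the elements of $L^2(C)$ are holomorphic on the tube $\R^c-i\operatorname{int}C^*$.

A finite-dimensional space of holomorphic functions on a domain is \emph{$L$-ample} at a point if its Taylor polynomials of degree $L$ at this point exhaust all polynomials of degree at most $L$. This is the non-vanishing of some holomorphic minor. If it holds at one point, it holds on a dense open set, and we call the space $L$-ample.

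\begin{definition}
A symbol $\gamma\in1+C_c(\R^c)$ is a \emph{resonator of order $L$} for $C$ if, with $U=\ker W(\gamma)$ and $V=\ker W(\gamma)^*$, the following hold.
\begin{enumerate}
\item[(R1)] $\gamma$ is joined to $1$ by a path of symbols with Fredholm operators.
\item[(R2)] $U$ and $V$ are $L$-ample.
\item[(R3)] For bases $(u_i)$ of $U$ and $(v_j)$ of $V$, the functions $u_i\bar v_j$ of $\zeta$ are linearly independent.
\end{enumerate}
Resonators on $\T^c$ are defined likewise, using symbols $\gamma\in C(\T^c)$ and the Toeplitz operators $T(\gamma)$ on the Hardy space $H^2(\T^c)$ of the polydisc.
\end{definition}

By (R1), $\dim U=\dim V$, and by (R2), this dimension tends to infinity with $L$. By (R3), every linear map $U\to V$ is the compression of $W(h)$ for some $h\in C_c(\R^c)$, and similarly on $\T^c$. So Lemma \ref{lem:stable} is available with $H(\mu)=W(h(\mu))$. Conditions (R2) and (R3) are preserved under small perturbations of $U$ and $V$.

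\subsection{Resonators on the Polydisc}

\begin{lemma}\label{lem:bidisc}
There are resonators of every order $L$ on $\T^2$.
\end{lemma}

\begin{proof}
Let $\gamma(z,w)=\varphi(z/w)$, where $\varphi$ has the Fourier coefficients $\varphi_j$. Then $T(\gamma)$ preserves the space $\mathcal H_q$ of homogeneous polynomials of degree $q$. In the basis $z^aw^{q-a}$, it acts by the matrix $T_q=(\varphi_{a-b})_{0\le a,b\le q}$. Put $D_q=\det T_q$ and $D_{-1}=1$. In Steps 1 and 2, we fix $p\ge1$ and $\varphi_j$, $|j|\le p$, such that $D_{p-1}D_{p-2}\ne0$.

\emph{Step 1. For $q>p$, $D_q$ is a non-zero polynomial in the remaining coefficients.} The coefficient of $\varphi_q\varphi_{-q}$ in $D_q$ is $-D_{q-2}$. This settles $q=p+1$ and reduces the claim to $q=p+2$. In that case, put $\varphi_{\pm(p+2)}=0$ and $\varphi_{\pm(p+1)}=\lambda$. Then the coefficient of $\lambda^4$ in $D_{p+2}$ is $\pm D_{p-2}$.

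\emph{Step 2. Let $q>2p+2$. For all $u=(u^0,\dotsc,u^q)$ in a dense subset of $\C^{q+1}$, we have $u^0u^q\ne0$, and the $\varphi_j$, $p<|j|\le q$, can be chosen such that $T_qu=0$ and $D_r\ne0$ for $p<r<q$.} If $u^0u^q\ne0$, then $T_qu=0$ is a linear recurrence of order $q$ for $\varphi_{-q},\dotsc,\varphi_q$, and any $q$ consecutive terms may be prescribed. Hence, the pairs $(u,\varphi)$ solving it form the connected complex manifold $\{u^0u^q\neq0\}\times\C^{q-2p-1}$. It suffices to find one point of this manifold at which the holomorphic functions $D_r$, $p<r<q$, are non-zero. By Step 1, choose $\varphi_j$, $p<|j|<q$, such that they are non-zero. Since $D_{q-2}\ne0$, we can then choose $\varphi_{\pm q}$ such that $D_q=0$. A non-zero null vector of $T_q$ has $u^0u^q\ne0$, because $D_{q-1}\ne0$. This proves the claim.

For such a choice, $\ker T_q=\C u$ and $\ker T_q^*=\C v$, where $v^a=\overline{u^{q-a}}$. Moreover, $D_{q-1}D_{q-2}\ne0$, so the step can be repeated with $q$ in place of $p$.

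\emph{Step 3. Choice of the kernels.} Start with $p=1$, $\varphi_0=1$, $\varphi_{\pm1}=0$. Repeating Step 2, we obtain degrees $q_i$ with $q_{i+1}>2q_i$, and vectors $u_i,v_i\in\mathcal H_{q_i}$. A non-zero linear functional $\ell$ of the Taylor polynomial of degree $L$ at $(\frac12,\frac12)$ has the form $\ell(z^aw^b)=2^{-a-b}\pi(a,b)$, where $\pi$ is a non-zero polynomial. So $\ell$ is non-zero on $\mathcal H_q$ for all large $q$. Therefore, each step can be made to increase the dimensions of the spans of the Taylor polynomials of the $u_i$ and of the $v_i$, as long as these are not maximal. After finitely many steps, say $k$, the $u_i$ and the $v_i$ span $L$-ample spaces.

On $\T^2$, $u_i\bar v_j$ is a non-zero function, homogeneous of degree $q_i-q_j$. For $i\ne j$, these degrees are distinct and non-zero. The function $u_i\bar v_i$ is a Laurent polynomial in $z/w$ with top term $(u_i^{q_i})^2(z/w)^{q_i}$. So all the products are linearly independent.

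\emph{Step 4. Completion of the symbol.} Let $p=q_k$, and let $b$ be a real zero of the Bessel function $J_0$. The function $\vartheta(t)=\exp(b(t-t^{-1})/2)$ on $\T$ has mean zero. For large $\lambda$,
\[
\varphi(t)=\sum_{|j|\le p}\varphi_jt^j+\lambda\vartheta(t^{p+1})
\]
has the prescribed coefficients and a continuous logarithm. By Step 1 and Baire's theorem, a small uniform perturbation which keeps these coefficients achieves $D_q\ne0$ for all $q>p$. Then the $u_i$ span $\ker T(\gamma)$ and the $v_i$ span $\ker T(\gamma)^*$. Finally, $T(e^g)$ is Fredholm for every $g\in C(\T^2)$, since its half-plane operators are invertible \cite{dh}. This gives (R1).
\end{proof}

\begin{lemma}\label{lem:polydisc}
There are resonators of every order $L$ on $\T^c$, for all $c\ge2$.
\end{lemma}

\begin{proof}
We pass from $c$ to $c+1$. Let $l$ be the dimension of the space of polynomials of degree at most $L$ in $c$ variables, and $r=(L+1)l$. Take a resonator $\gamma$ on $\T^c$ of order at least $L$, with $k=\dim U\ge2r$. Choose generic bases $(u_i)$ and $(v_i)$, so that any $l$ vectors from either basis span a space which is $L$-ample at a fixed point. Choose $h(\mu)$, linear in $\mu\in M_k(\C)$, with $\langle T(h(\mu))u_j,v_i\rangle=\mu_{ij}$. For $M\in C(\T,M_k(\C))$ and $\delta>0$, put
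\[
\gamma_{\delta,M}(z,y)=\gamma(z)+\delta\,h(M(y))(z)\ ,\qquad(z,y)\in\T^c\times\T\ .
\]
Let $\Delta_U$ be $\delta^{-1/2}$ on $U\otimes H^2(\T)$ and $1$ on the orthogonal complement, and define $\Delta_V$ similarly. As $\delta\to0$, we have in norm, uniformly for bounded $M$,
\begin{equation}\label{eq:limit}
\Delta_VT(\gamma_{\delta,M})\Delta_U\longrightarrow(T(\gamma)|_{U^\perp}\otimes1)\oplus T(M)\ .
\end{equation}
Here, the first summand is an isomorphism onto $V^\perp\otimes H^2(\T)$. The second is the block Toeplitz operator from $U\otimes H^2(\T)$ to $V\otimes H^2(\T)$, with respect to $(u_i)$ and the basis dual to $(v_i)$.

Let $\lambda_1,\dotsc,\lambda_r$ take $L+1$ distinct values in the unit disc, each $l$ times. Put $e_i=(1-\bar\lambda_iy)^{-1}$, $b_i=(y-\lambda_i)e_i$, and
\[
M=\diag(\bar b_1,\dotsc,\bar b_r,b_1,\dotsc,b_r,1,\dotsc,1)\ .
\]
The limit in \eqref{eq:limit} is Fredholm. Its kernel is spanned by the $u_i\otimes e_i$, and the kernel of its adjoint by the $v_{r+i}\otimes e_i$, $1\le i\le r$. These spaces satisfy (R3), because $U$ and $V$ do. They satisfy (R2), because the Taylor polynomials of degree $L$ at $0$ of the $L+1$ distinct $e_i$ are independent.

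Since $\langle e_i,e_j\rangle\ne0$, adding constant matrices to $M$ produces every compression between these two spaces. By Lemma \ref{lem:stable}, there are constant matrices $\mu_\delta\to0$ such that the kernels of $\Delta_VT(\gamma_{\delta,M+\mu_\delta})\Delta_U$ and its adjoint converge to them. Applying $\delta^{1/2}\Delta_U$ and $\delta^{1/2}\Delta_V$, we see that the same holds for $T(\gamma_{\delta,M+\mu_\delta})$. This gives (R2) and (R3) for small $\delta$.

As $\det M=1$, $M$ is joined to $1$ through invertible loops. By \eqref{eq:limit}, $\gamma_{\delta,M+\mu_\delta}$ is joined to $\gamma_{\delta,1}$ through Fredholm operators. The latter symbol does not depend on $y$, is close to $\gamma$, and has an invertible operator. By Lemma \ref{lem:conn}, it is joined to $1$ through invertible operators on $H^2(\T^c)$. These remain invertible on $H^2(\T^{c+1})$, which proves (R1).
\end{proof}

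\subsection{Resonators on Polyhedral Cones}

\begin{lemma}\label{lem:orthant}
There are resonators of every order for the orthant $\R_+^c$.
\end{lemma}

\begin{proof}
The Cayley transform identifies $H^2(\T^c)$ with $L^2(\R_+^c)$, and $C(\T^c)$ with an algebra of bounded continuous functions on $\R^c$. It respects (R2) and (R3). So let $\gamma_0$ be a resonator on $\T^c$, and $\gamma_s$ a path as in (R1) with $\gamma_1=1$, considered as functions on $\R^c$. We cut off at infinity by setting
\[
\gamma^{\nu,\tau}(\zeta)=\gamma_{\max(\chi_\nu(\zeta),\tau)}(\zeta)\in1+C_c(\R^c)\ ,\qquad0\le\tau\le1\ .
\]

Let $\mathcal B$ be the C$^*$-algebra of operators $b$ on $L^2(\R^c)$ with $\|[b,\chi_\nu]\|\to0$. It contains all symbols and, by Lemma \ref{lem:slow}, the projection $P$ onto $L^2(\R_+^c)$. It contains the compact operators, since $\chi_\nu\to0$ strongly. The rule $g\otimes b\mapsto(g(\chi_\nu)b)_\nu$ defines a unital $*$-morphism $\Theta$ from $C([0,1],\mathcal B)$ to the algebra of bounded operator sequences modulo null sequences. It maps a compact-valued function $\kappa$ to the constant sequence $\kappa(0)$.

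Let $\sU,\sV$ be associated with $W(\gamma_0)$ as in Lemma \ref{lem:stable}. Lifting a path from the Calkin algebra, we find a continuous compact-valued $\kappa=P\kappa P$ such that $\kappa(0)=\sV\sU^*$ and $b(s)=1-P+W(\gamma_s)+\kappa(s)$ is invertible for all $s$. Apply $\Theta$ to $s\mapsto b(\max(s,\tau))$. It follows that $W(\gamma^{\nu,\tau})+\kappa(\tau)$ is invertible for large $\nu$, with a bound on the inverse which does not depend on $\tau$. These operators are equicontinuous in $\tau$, so `large $\nu$' is uniform in $\tau$.

For $\tau=0$, this is the hypothesis of Lemma \ref{lem:stable} for $T_\nu=W(\gamma^{\nu,0})$ and $H_\nu(\mu)=W(h(\mu))$, where $h(\mu)\in C_c(\R^c)$. We obtain symbols $\gamma^{\nu,0}+h(\mu_\nu)$ satisfying (R2) and (R3). A segment followed by the path $\tau\mapsto\gamma^{\nu,\tau}$ gives (R1).
\end{proof}

\begin{proposition}\label{prop:resonator}
There are resonators of every order for every pointed and solid polyhedral cone $C$ of dimension $c\ge2$.
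\end{proposition}

\begin{proof}
We claim that there are linear images $C_\nu$ of $C$ and volume-preserving homeomorphisms $\Phi_\nu$ of $\R^c$, such that $\Phi_\nu(0)=0$, $\Phi_\nu(\R_+^c)=C_\nu$, and the Lipschitz constant of $\Phi_\nu-\mathrm{id}$ tends to $0$. This is trivial in dimension one. In general, let the first axis contain an extreme ray of $C$. Then
\[
C=\{(x_1,x')\mid x'\in C',\ x_1\ge\beta(x')\}\ ,
\]
where $C'$ is a pointed and solid polyhedral cone, and $\beta$ is a maximum of finitely many linear forms. By induction and a linear change of $x'$, we may assume that $C'=\Phi'(\R_+^{c-1})$, with $\Phi'-\mathrm{id}$ of small Lipschitz constant. Rescaling $x_1$ replaces $\beta$ by $\tau\beta$, with $\tau$ as small as we wish. Then $\Phi(x_1,x')=(x_1+\tau\beta(\Phi'x'),\Phi'x')$ proves the claim.

The unitaries $\Xi_\nu g=g\circ\Phi_\nu$ converge $*$-strongly to $1$. If $f$ is the convolution with a continuous function $k$ of compact support, then $\Xi_\nu f\Xi_\nu^*$ has the integral kernel $k(\Phi_\nu x-\Phi_\nu y)$. By Schur's test, it converges to $f$ in norm. By density, $\Xi_\nu f\Xi_\nu^*\to f$ for all symbols $f$, uniformly on compact sets of symbols. Hence, the Wiener--Hopf operators on $C_\nu$, conjugated by $\Xi_\nu$, converge in norm to those on the orthant.

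Apply Lemma \ref{lem:stable} to a resonator $\gamma$ for the orthant. For large $\nu$, the symbol $\gamma+h(\mu_\nu)$ satisfies (R1) for $C_\nu$, and its two kernels converge in $L^2(\R^c)$ to $U$ and $V$. This gives (R3). It also gives (R2), because the Taylor coefficients at a point $\zeta$ of the tube for $\R_+^c$ are integrals against the functions $x^\alpha e^{-i(x|\zeta)}$, which decay exponentially on $C_\nu$, uniformly for large $\nu$. Finally, the existence of resonators is invariant under linear isomorphisms.
\end{proof}

\section{THE FACES OF HIGHER CODIMENSION}

\subsection{Compact Operators from Symbols}

Let $C\subset\R^c$, $c\ge2$, be as above, and $P$ the projection onto $L^2(C)^N$. Denote the frequency variable by $\eta$, and fix a closed ball $B''\subset\R^c$. If $W(\gamma)$ is invertible, so is the unitarily equivalent operator $W(\gamma(\rho\,\cdot))$, $\rho>0$. Define
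\[
Q_\rho(\gamma)=1_{B''}\bigl(W(\gamma(\rho\,\cdot))^{-1}-1\bigr)P1_{B''}\quad\text{on }L^2(B'')^N\ .
\]
Let $\mathcal M_L$ be the space of operators on $L^2(B'')^N$ with integral kernel of the form $\sum_{|\alpha|,|\beta|\le L}K_{\alpha\beta}\,\eta^\alpha\eta'^\beta$, where $K_{\alpha\beta}\in M_N(\C)$.

\begin{proposition}\label{prop:vertex}
Let $\mathcal M\subset\mathcal M_L$ be compact, with $0\in\mathcal M$. There are a path of symbols $\Gamma_r$, $0\le r\le1$, and for small $\rho>0$, symbols $\Gamma_{\rho,K}$ depending continuously on $K\in\mathcal M$, with the following properties.
\begin{enumerate}
\item[(a)] All these symbols equal $1$ outside a compact set $S$ with $0\notin S$. Moreover, $\Gamma_1=1$ and $\Gamma_{\rho,0}=\Gamma_\rho$.
\item[(b)] $W(\Gamma_0)$ is Fredholm, while $W(\Gamma_r)$, $r>0$, and $W(\Gamma_{\rho,K})$ are invertible.
\item[(c)] As $\rho\to0$, we have in norm, uniformly in $K$,
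\[
\Gamma_{\rho,K}\to\Gamma_0\ ,\qquad Q_\rho(\Gamma_{\rho,K})\to K\ ,\qquad\sup_{\rho\le r\le1}\|Q_\rho(\Gamma_r)\|\to0\ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Position of the resonator.} Let $l$ be the number of pairs $(\alpha,a)$ with $|\alpha|\le L$ and $1\le a\le N$. Take a resonator $\gamma$ of order at least $L$, so high that $k=N\dim U\ge2l$. Consider it as a multiple of the $N\times N$ identity matrix. By (R3), there are $h(\mu)\in C_c(\R^c,M_N(\C))$, $\mu\in M_k(\C)$, such that \eqref{eq:schur} applies to $\gamma_\mu=\gamma+h(\mu)$. Choose a finite-dimensional complex affine space $\mathcal E\subset1+C_c(\R^c,M_N(\C))$ which contains all $\gamma_\mu$ and a polygonal path as in (R1). Let $S$ be a closed ball outside which all elements of $\mathcal E$ equal $1$.

In the frequency picture, $P$ is the convolution with a multiple of the Fourier transform of the indicator function of $C$. Triangulating $C$, we see that this is the boundary value of a rational function with poles on the hyperplanes perpendicular to the extreme rays of $C$. Let $O\subset\R^c$ be the non-empty open set of all $\eta$ for which $\eta-S$ avoids these hyperplanes. For $g\in L^2(S)^N$, the function $Pg$ extends holomorphically from the tube to a fixed complex neighbourhood of any given point of $O$, and is bounded there by a constant times $\|g\|$.

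This applies to $u=-P(\gamma-1)u$ for $u\in U$, and similarly to the elements of $V$. A non-zero holomorphic minor cannot vanish on a real open set. So $U$ and $V$ are both $L$-ample at some point of $O$. Translations of the frequency variable commute with $P$, and we may assume that this point is $0$. Then $0\notin S$.

\emph{Step 2. The singular part of the inverse.} If $\psi=\gamma'-1$ and $W(\gamma')$ is invertible, then
\begin{equation}\label{eq:tmatrix}
(W(\gamma')^{-1}-1)P=-P\psi P+P\psi W(\gamma')^{-1}P\psi P\ .
\end{equation}
Put $\gamma'=\gamma_\mu$ and insert \eqref{eq:schur} on the right. For small $\mu$ with $E(\mu)$ invertible, we obtain
\begin{equation}\label{eq:singular}
(W(\gamma_\mu)^{-1}-1)P=P1_S\,G(\mu)\,1_SP+\sum_{i,j=1}^k(E(\mu)^{-1})_{ij}\,u_i(\mu)v_j(\mu)^*\ .
\end{equation}
Here, $G(\mu)$ is bounded near $\mu=0$, and $u_i(\mu)$ and $v_j(\mu)$ are the columns of $-P\psi Z(\mu)^{-1}\sV$ and $-P\psi^*(Z(\mu)^*)^{-1}\sU$. They are holomorphic near $\eta=0$, depend smoothly on $\mu$, and are bases of $U^N$ and $V^N$ for $\mu=0$.

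Choose $k$ Taylor coefficients at $0$ which form a basis of the dual of $U^N$, the first $l$ being all those of order at most $L$. Replace the $u_i(\mu)$ by their linear combinations dual to these functionals, and treat the $v_j(\mu)$ likewise. This multiplies $E(\mu)$ on both sides by smooth invertible matrix functions. So $E$ is still a local diffeomorphism at $0$ with $E(0)=0$, and \eqref{eq:singular} remains valid. We identify $i\le l$ with the pair $(\alpha,a)$, and put $w_i=|\alpha|$ for $i\le l$ and $w_i=L+\frac12$ for $i>l$. Let $e_a$ be the standard basis of $\C^N$. Uniformly in $\eta\in B''$ and small $\mu$, we then have
\begin{equation}\label{eq:jets}
\rho^{-w_i}u_i(\mu)(\rho\eta)=
\begin{cases}\eta^\alpha e_a+O(\rho)&i=(\alpha,a)\le l\ ,\\ O(\rho^{1/2})&i>l\ ,\end{cases}
\end{equation}
and the same for the $v_j(\mu)$.

\emph{Step 3. Detuning.} Identify $K\in\mathcal M_L$ with its $l\times l$ coefficient matrix, and put
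\[
K^\sharp=\begin{pmatrix}K&1_l&0\\1_l&0&0\\0&0&1_{k-2l}\end{pmatrix}\ ,\qquad\Delta_r=\diag(r^{c/2+w_i})\ .
\]
The matrix $K^\sharp$ is invertible for every $K$. For $0<r\le r_0$, with $r_0<1$ small, and $K\in\mathcal M$, we can therefore define $\Gamma_{r,K}=\gamma_\mu$, where $\mu$ is the small solution of
\[
E(\mu)=\Delta_r(K^\sharp)^{-1}\Delta_r\ .
\]
Then $W(\Gamma_{r,K})$ is invertible, and $\Gamma_{r,K}\to\gamma$ as $r\to0$. Put $\Gamma_0=\gamma$ and $\Gamma_r=\Gamma_{r,0}$ for $r\le r_0$. By Lemma \ref{lem:conn}, continue this path in $\mathcal E$, through invertible operators, to $\Gamma_1=1$. This gives (a), (b), and the first limit in (c).

Let $(\delta_\rho g)(\eta)=\rho^{c/2}g(\rho\eta)$. This unitary commutes with $P$, and $Q_\rho(\gamma')$ is the compression to $L^2(B'')^N$ of $\delta_\rho(W(\gamma')^{-1}-1)P\delta_\rho^*$. By Step 1, we have $\|1_{B''}\delta_\rho P1_S\|=O(\rho^{c/2})$. Hence, \eqref{eq:tmatrix} gives $Q_\rho(\Gamma_r)=O(\rho^c)$ for $r\ge r_0$. For $\rho\le r\le r_0$, \eqref{eq:singular} gives
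\[
Q_\rho(\Gamma_{r,K})=O(\rho^c)+\sum_{i,j}\Bigl(\frac\rho r\Bigr)^{c+w_i+w_j}K^\sharp_{ij}\,\bigl(\rho^{-w_i}u_i(\mu)(\rho\,\cdot)\bigr)\bigl(\rho^{-w_j}v_j(\mu)(\rho\,\cdot)\bigr)^*\ .
\]
By \eqref{eq:jets}, this is $K+O(\rho^{1/2})$ for $r=\rho$. For $K=0$, every non-zero term has $i>l$ or $j>l$, so the sum is $O(\rho^{1/2})$ for all $r\ge\rho$.
\end{proof}

\subsection{Resonators Along a Face}

We return to $\Omega$, and fix a face $G$ with $\dim G\le n-2$. Write $\zeta=(\xi,\eta)\in\langle G\rangle\oplus G^\perp$. Let $B=B'\times B''$ be a product of closed balls in these two spaces. (For $G=0$, $B'$ is a point with empty boundary.) Put $s_\pm=\max(\pm s,0)$.

\begin{proposition}\label{prop:face}
Let $K_t(\xi)$ be compact operators on $L^2(B'')^N$, continuous in $(t,\xi)\in D\times B'$, and zero for $\xi\in\partial B'$. Let $\varepsilon>0$. There is a continuous family of symbols $\gamma_{t,s}$, $-1\le s\le1$, with $\gamma_{t,-1}=1$, such that $W_F(\gamma_{t,s})$ is invertible for $F=G$ and for all faces $F\not\subset G$, and $R_F=W_F(\gamma_{t,s})^{-1}P_F$ satisfies
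\[
\|1_B(R_G-P_G)1_B-s_+K_t\|<\varepsilon\ ,\qquad\|1_B(R_F-P_F)1_B\|<\varepsilon\quad(F\not\subset G)\ .
\]
\end{proposition}

\begin{proof}
Polynomials are dense in $L^2(B'')$, so we may assume that $K_t(\xi)\in\mathcal M_L$ for some $L$. Apply Proposition \ref{prop:vertex} to the cone $C_G$, with $\mathcal M$ the set of all $sK_t(\xi)$, $0\le s\le1$. We choose first $\nu$ large, with $\chi_\nu=0$ on $B'$, and then $\rho$ small. Define
\[
\gamma_{t,s}(\xi,\eta)=
\begin{cases}
\Gamma_{\rho,\,sK_t(\xi)}(\rho\eta)&\xi\in B'\text{ and }s\ge0\ ,\\
\Gamma_{\max(\rho,\,\chi_\nu(\xi),\,s_-)}(\rho\eta)&\text{otherwise}\ .
\end{cases}
\]
This is a continuous family in $1+C_c(\R^n,M_N(\C))$, and $\gamma_{t,-1}=1$. The assertions for $F=G$ hold fibre by fibre, by (b) and (c).

Let $F\not\subset G$. As $\rho\to0$, the symbols $\gamma_{t,s}$ differ by $o(1)$, uniformly, from
\[
g(\xi,\eta)=\Gamma_{\max(\chi_\nu(\xi),\,s_-)}(\rho\eta)\ .
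\]
Let $F'$ be the smallest face containing $F$ and $G$. It strictly contains $G$, so it corresponds to a non-zero face of $C_G$. The $W(\Gamma_r)$ form a compact family of Fredholm operators. Hence, $\|W_{F'}(g)^{-1}\|\le M$, with $M$ independent of $s$, $\nu$ and $\rho$. Moreover, $P_F=P'P_{F'}$, where $P'$ is the product of the $P_j$ with $F\subset F_j$ and $G\not\subset F_j$.

For such $j$, we have $a_j=(a',a'')$ with $a'\ne0$. Parametrise a line parallel to $a_j$ as $(\xi_0+ya',\eta_0+ya'')$, with $\xi_0\perp a'$. On this line, $g=1$ unless $|y|$ is at most a constant depending on $\nu$. So as $\rho\to0$, the restriction of $g$ differs by $o(1)$, uniformly over all lines, from
\[
y\longmapsto b(\chi_\nu(\xi_0+ya'))\ ,\qquad b(r)=\Gamma_{\max(r,s_-)}(\rho\eta_0)\ .
\]
The functions $b$ lie in a fixed compact subset of $C([0,1],M_N(\C))$. By Lemma \ref{lem:slow} and polynomial approximation of $b$, the commutator of this function of $y$ with $\Pi$ is uniformly small for large $\nu$. Therefore, $\nu$ can be fixed such that $\|[P',g]\|\le1/(2M)$ for all small $\rho$.

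Then the compression $W_F(g)$ of $W_{F'}(g)$, as well as its adjoint, is bounded below by $1/(2M)$. So for small $\rho$, $W_F(\gamma_{t,s})$ is invertible and $\|R_F\|\le3M$. Finally,
\[
(R_F-P_F)1_B=-R_F(\gamma_{t,s}-1)P_F1_B\ ,
\]
and $\gamma_{t,s}-1$ is uniformly bounded and supported in $|\eta|\ge\operatorname{dist}(0,S)/\rho$. By Lemma \ref{lem:slow}, this operator tends to $0$ as $\rho\to0$.
\end{proof}

\subsection{The Flexibility Theorem}

\begin{theorem}\label{th:square}
Let $\cF'\supset\cF\supset\cF_{n-1}$ be admissible. Then the square
\[
\begin{array}{ccc}
X_{\cF'}&\xrightarrow{\ W\ }&\GL_N(A_{\cF'})\\
\big\downarrow&&\big\downarrow\\
X_\cF&\xrightarrow{\ W\ }&\GL_N(A_\cF)
\end{array}
\]
is homotopy cartesian.
\end{theorem}

\begin{proof}
Homotopy cartesian squares can be composed, so we may assume that $\cF'=\cF\cup\{G\}$ with $G\notin\cF$. Then $\dim G\le n-2$, and no $F\in\cF$ is contained in $G$. The kernel of $A_{\cF'}\to A_\cF$ is $I_G=C_0(\langle G\rangle,\K(L^2(C_G)))$. The right-hand map is a fibration, and its pullback to $X_\cF$ is
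\[
\mathcal Z=\{(f,\kappa)\in X_\cF\times M_N(I_G)\mid W_G(f)+\kappa\text{ is invertible}\}\ .
\]
We have to deform a family $(f_t,\kappa_t)\in\mathcal Z$, $t\in D$, with $\kappa_t=0$ on $\partial D$, into $X_{\cF'}=\{\kappa=0\}$. Extend $\kappa_t$ by zero on the kernel of $P_G$.

First, we perturb the family slightly. Choose $B=B'\times B''$ so large that $f_t-1$ is small outside a compact subset of the interior of $B$, and $\kappa_t1_B$ is close to $\kappa_t$. We may assume that $\kappa_t(\xi)=0$ outside a compact subset of the interior of $B'$. We may also assume that $\phi_t=f_t-1$ has the form
\[
\phi_t=\beta\cdot(p_t+\delta\eta_1^M)\ .
\]
Here, $\beta$ is a continuous cut-off function, positive precisely on the interior of $B$, $p_t$ is a matrix polynomial in $\zeta$ of degree less than $M$, and $\delta>0$. Then for all $t$ and all interior points $\xi$ of $B'$, the matrix $\phi_t(\xi,\eta)$ is invertible for almost all $\eta\in B''$. For $\tau>0$, put
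\[
K_t=\kappa_t(\phi_t^*\phi_t+\tau)^{-1}\phi_t^*\ .
\]
Since $\kappa_t(\xi)$ is compact, $\|K_t(\xi)\phi_t(\xi,\cdot)-\kappa_t(\xi)1_{B''}\|$ decreases to $0$ as $\tau\to0$. By Dini's theorem, it does so uniformly in $(t,\xi)$. Thus, $K_t\phi_tP_G$ is close to $\kappa_t$, and we may assume that $\kappa_t=K_t\phi_tP_G$. Note that $K_t=P_GK_t$, and $K_t=0$ for $t\in\partial D$.

By Lemma \ref{lem:bs} with $\gamma=1$, the operators
\begin{equation}\label{eq:bsfamily}
1+\phi_t1_BP_F1_B\quad(F\in\cF)\ ,\qquad1+\phi_t1_B(P_G+K_t)1_B
\end{equation}
are invertible. Choose $\varepsilon>0$ so small that they all remain invertible after adding $\phi_t$ times an operator on $L^2(B)^N$ of norm less than $\varepsilon$. Let $\gamma_{t,s}$ be given by Proposition \ref{prop:face} for $1_BK_t1_B$ and $\varepsilon$. For $-1\le s\le1$, put
\[
f_{t,s}=\gamma_{t,s}+\phi_t\ ,\qquad\kappa_{t,s}=(1-s_+)\,W_G(\gamma_{t,s})K_t\phi_tP_G\in M_N(I_G)\ .
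\]
By Lemma \ref{lem:bs}, the pair $(f_{t,s},\kappa_{t,s})$ lies in $\mathcal Z$ provided that
\[
1+\phi_t1_BR_F1_B\quad(F\in\cF)\ ,\qquad1+\phi_t1_B(R_G+(1-s_+)K_t)1_B
\]
are invertible. This holds by comparison with \eqref{eq:bsfamily}. For $s=-1$, we have the given family. For $s=1$, and for $t\in\partial D$, we have $\kappa_{t,s}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flex}]
For $\cF=\cF_{n-1}$ and $\cF'=\cF_0$, the pullback in Theorem \ref{th:square} is the space of pairs $(f,\kappa)$ with $W(f)+\kappa$ invertible. For $\cF'=\cF_1$, it is the space of pairs with $W(f)+\kappa$ Fredholm, where $\kappa$ is taken modulo compact operators. Passing to this quotient does not change the homotopy type, since $M_N(J)\to M_N(J/\K)$ has a continuous section.
\end{proof}

\section{PROOF OF THE MAIN THEOREM}

\subsection{The Homotopy Types}

It remains to compare the groups in Theorem \ref{th:square} with their stable versions, and to insert the $K$-theory of $A$.

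\begin{lemma}\label{lem:stab}
Theorem \ref{th:square} remains true with $\GL_\infty$ in place of $\GL_N$ in the right-hand column.
\end{lemma}

\begin{proof}
Let $\cF'=\cF\cup\{G\}$ as before. It suffices to show that for $x\in\GL_N(A_\cF)$, the fibre of $\GL_N(A_{\cF'})$ over $x$ is weakly equivalent, under the inclusion, to the fibre of $\GL_\infty(A_{\cF'})$ over $x$. Apply $\sigma_G$ to any lift of $x$. This gives a continuous family of Fredholm operators on an infinite-dimensional Hilbert space, parametrised by $\langle G\rangle$ and tending to $1$ at infinity. By the Atiyah--J\"anich theorem \cite[Appendix]{atiyah} and homotopy lifting from the Calkin algebra, each of the two fibres is non-empty if and only if the index of this family in $K^0_c(\langle G\rangle)$ vanishes. In that case, the fibres are cosets of $\GL_N(I_G)$ and $\GL_\infty(I_G)$. The inclusion of these groups is a weak equivalence, because $I_G$ is a stable C$^*$-algebra.
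\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $X=X_{\cF_{n-1}}$ and $\mathcal H=\GL_\infty(A/J)$. By Lemma \ref{lem:stab},
\begin{equation}\label{eq:pullback}
\Inv_N(\Omega)\simeq X\times^h_{\mathcal H}\GL_\infty(A)\ ,\qquad\Fred_N(\Omega)\simeq X\times^h_{\mathcal H}\GL_\infty(A/\K)\ ,
\end{equation}
where $\times^h$ denotes the homotopy fibre product.

We identify the map $X\to\mathcal H$. Let $A_j=\sigma_{F_j}(A)\cong C_0(\R^{n-1})\otimes A_{\R_+}$. By the description of $I_n/I_{n-1}$, $A/J$ is the fibre product of the $A_j$ over $C_0(\R^n)$. The maps $\GL_\infty(A_j)\to\cG_\infty$ are fibrations. So $\mathcal H$ is the homotopy fibre product of the $\GL_\infty(A_j)$ over $\cG_\infty$. By Proposition \ref{prop:facets}, $X$ is that of the $Y_j$ over $\cG_N$. The map $X\to\mathcal H$ is induced by the based maps $W_{F_j}:Y_j\to\GL_\infty(A_j)$ over the inclusion $\cG_N\subset\cG_\infty$.

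The $Y_j$ are weakly contractible by Lemma \ref{lem:contr}, and so are the $\GL_\infty(A_j)$, since $K_*(A_j)=0$. The homotopy fibre product of $m$ copies of the base point over a space is, naturally, the product of $m-1$ copies of its loop space. Hence, $X\to\mathcal H$ is weakly equivalent to the stabilisation map
\[
\Map_*(S^{n+1},\U(N))^{m-1}\longrightarrow\Map_*(S^{n+1},\U(\infty))^{m-1}\ .
\]
Since $K_*(A)=0$, the group $\GL_\infty(A)$ is weakly contractible. By \eqref{eq:pullback}, $\Inv_N(\Omega)$ is the homotopy fibre of this map. The homotopy fibre of $\U(N)\to\U(\infty)$ is the loop space of $\U(\infty)/\U(N)$, which proves the first assertion.

If $n=2$, then $m=2$ and $\Fred_N(\Omega)=X\simeq\Map_*(S^3,\U(N))$.

Let $n\ge3$. Since $K_*(A)=0$, the index map $K_*(A/\K)\to K_{*-1}(\K)$ is an isomorphism. So the index of families gives $\GL_\infty(A/\K)\simeq\Z\times B\U$. Let $I\subset I_2/I_1$ be the summand belonging to one extreme ray. The index map is also an isomorphism on $K_*(I)$, so $\GL_\infty(I)\to\GL_\infty(A/\K)$ is a weak equivalence. As $I_2\subset I_{n-1}=J$, the map $\GL_\infty(I)\to\mathcal H$ is constant. By \eqref{eq:pullback}, $\Fred_N(\Omega)$ is therefore weakly equivalent to the product of $\GL_\infty(I)$ and the homotopy fibre of $X\to\mathcal H$.
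\end{proof}

\subsection{The Homotopy Invariants of a Single Operator}

\begin{corollary}
Let $n\ge3$. The components of $\Fred_N(\Omega)$ are in bijection with $\Z\times\pi_{n+2}(\U(\infty)/\U(N))^{m-1}$, the first coordinate being the index. Every operator of index zero can be deformed, through Fredholm Wiener--Hopf operators of the same size, into an invertible one. Moreover:
\begin{enumerate}
\item[(i)] If $2N\ge n+2$, the index is a complete homotopy invariant.
\item[(ii)] If $n$ is odd and $2N\le n+1$, there are infinitely many components of each index.
\item[(iii)] If $n$ is even and $2N\le n$, the components of a given index are in bijection with $\pi_{n+1}(\U(N))^{m-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the proof above, $\Inv_N(\Omega)$ is included in $\Fred_N(\Omega)$ as the homotopy fibre of the index of families. This gives the first two assertions. The space $\U(\infty)/\U(N)$ is $2N$-connected, whence (i). The groups $\pi_q(\U(N))$ are finite for $q\ge2N$. So (ii) and (iii) follow from Bott periodicity and the exact homotopy sequence of $\U(N)\to\U(\infty)\to\U(\infty)/\U(N)$.
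\end{proof}

\begin{corollary}
Let $n\ge2$. The space of invertible scalar Wiener--Hopf operators is weakly equivalent to $\U(\infty)^{m-1}$ if $n$ is even, and to $(\Z\times B\U)^{m-1}$ if $n$ is odd. For $n=3$, a scalar Fredholm operator is classified up to homotopy by one integer for each vertex of the base polygon. All values of these integers occur, and with suitable orientations, their sum is the index.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{th:main} combined with Bott periodicity. For $N=1$, the space $X\simeq\Map_*(S^{n+1},\U(1))^{m-1}$ is weakly contractible. If $n=3$, \eqref{eq:pullback} therefore gives $\Fred_1(\Omega)\simeq\GL_\infty(I_2/I_1)$. The components of this group form $K_1(I_2/I_1)$, the group of cellular $0$-chains of the polygon. On it, the index map is the augmentation \cite{alldridge}.
\end{proof}

\end{document}
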